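\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{defn}{Definition}

\begin{document}

\title[Singularities of Shintani--Lerch zeta functions]
{The exact singularities of Shintani--Lerch zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the polar divisor of every multiple zeta function built from
linear forms with non-negative real coefficients, positive shifts and unitary
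twists, and of every finite linear combination of such functions. A candidate
hyperplane is a pole exactly when an explicit polynomial lies outside an
explicit ideal. In each family of parallel hyperplanes the poles are eventually
periodic with period two, and for rational data the whole polar divisor is
computable. For a single series, a positivity argument reduces most cases of
the criterion to linear algebra.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

In 1976, Shintani \cite{Sh} evaluated the zeta functions of totally real fields
at non-positive integers by cutting them into sums over cones. With one complex
variable for each linear form, his series read
\begin{equation}\label{shintani}
\zeta(s;A,b,\xi):=\sum_{n_1,\ldots,n_r\ge0}
\frac{\xi_1^{n_1}\cdots\xi_r^{n_r}}
{\prod_{j=1}^m(b_j+n_1a_{1j}+\cdots+n_ra_{rj})^{s_j}}.
\end{equation}
Here the \emph{columns} $a_i=(a_{ij})_j$ of $A$ are non-zero vectors of
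$\R_{\ge0}^m$, the shift $b$ lies in $\R_{>0}^m$, and $|\xi_i|=1$. The series
converges absolutely when $\Re(s_j)>r$ for all $j$. We call it a
\emph{Shintani--Lerch zeta function}. The zeta functions of Barnes,
Euler--Zagier and Mordell--Tornheim, those of root systems, and the multiple
Hurwitz and Lerch zeta functions all have this shape.

Such series continue meromorphically to $\C^m$. Lists of hyperplanes which
contain their poles were given, in varying generality, by Essouabri \cite{Es},
Matsumoto \cite{Ma2}, Komori \cite{Ko} and L\'opez \cite{Lo}. These lists are
too long in general, since residues may cancel. The simplest instance is the
double zeta function, which has no pole along $s_1+s_2=-1,-3,-5,\ldots$.

The true singularities have so far been found for particular matrices $A$.
Akiyama, Egami and Tanigawa \cite{AET} found them for the multiple zeta
functions, and Matsumoto \cite{Ma1} for the double Mordell--Tornheim function.
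Gun and Saha \cite{GS} treated the multiple Hurwitz zeta functions by means of
a translation formula going back to Ramanujan and the theorem of Brillhart and
Dilcher that Bernoulli polynomials have simple roots. For the multiple Lerch
zeta functions they obtained the possible poles, and Saha \cite{Sa} later
settled the case without shifts. Recently Matuzas \cite{Mz} has studied the
genuine poles and their residues for root systems.

In this paper we answer the question for all $A$, $b$ and $\xi$. We also allow
cancellation between several series, and consider finite sums
\begin{equation}\label{poly}
Z(s):=\sum_\nu c_\nu\,\zeta(s;A,b^{(\nu)},\xi),\qquad c_\nu\in\C,
\end{equation}
which we call \emph{polyhedral zeta functions} (see Remark~\ref{scope}). The
generating function of $Z$ is
$$
G(t):=\frac{\sum_\nu c_\nu e^{-b^{(\nu)}\cdot t}}
{\prod_{i=1}^r(1-\xi_ie^{-a_i\cdot t})},\qquad t\in\R_{>0}^m .
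$$

Some notation is needed for the statements. Let $I$ be a non-empty subset of
$\{1,\ldots,m\}$, with complement $I^c$. We regard $\R^I$ as a subspace of
$\R^m$, denote by $\pi_I$ the coordinate projection onto it, and split
$t=(x,u)$ with $x\in\C^I$ and $u\in\C^{I^c}$. A column $a_i$ is \emph{inner} if
it lies in $\R^I$, and \emph{outer} otherwise. It is \emph{singular} if it is
inner and $\xi_i=1$. Let $\Sigma_I$ be the set of indices of the singular
columns, and put
$$
\sigma_I:=|\Sigma_I|,\qquad s_I:=\sum_{j\in I}s_j,\qquad
H_{I,k}:=\{s\in\C^m ~|~ s_I=\sigma_I-k\}
$$
for integers $k\ge0$. Set $Y_I(x):=\prod_{i\in\Sigma_I}(a_i\cdot x)$. For
$u\in\R_{>0}^{I^c}$ the function $F_I:=Y_IG$ is holomorphic near $x=0$, and we
expand it as
\begin{equation}\label{todd}
F_I(x,u)=\sum_{k\ge0}F_{I,k}(x,u),
\end{equation}
where $F_{I,k}$ is a homogeneous polynomial of degree $k$ in $x$. Its
coefficients are finite sums of exponentials in $u$, divided by a power of
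$$
\Delta(u):=\prod_{a_i\text{ outer}}(1-\xi_ie^{-a_i\cdot u}).
$$

\begin{defn}
A \emph{flat} of $I$ is a non-zero subspace $W\subset\R^I$ spanned by singular
columns. It is \emph{connected} if $\pi_JW\not\subset W$ for every
$\emptyset\ne J\subsetneq I$. Put $\Sigma(W):=\{i\in\Sigma_I ~|~ a_i\in W\}$.
We denote by $\cJ_W$ the ideal of $\C[x]$ generated by the products
$\prod_{i\in C}(a_i\cdot x)$, where $C\subset\Sigma(W)$ and the $a_i$ with
$i\in\Sigma(W)\setminus C$ do not span $W$.
\end{defn}

If the $a_i$ with $i\in\Sigma(W)$ are linearly independent, then $\cJ_W$
consists of the polynomials which vanish on the orthogonal complement $W^\perp$
of $W$ in $\R^I$.

\begin{thm}\label{main}
Every polyhedral zeta function $Z$ is meromorphic on $\C^m$, with at most
simple poles along the hyperplanes $H_{I,k}$ and no other poles. The hyperplane
$H_{I,k}$ is polar if and only if
$$
F_{I,k}(\,\cdot\,,u)\notin\cJ_W
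$$
for some connected flat $W$ of $I$ and some $u\in\R_{>0}^{I^c}$.
\end{thm}

This is a finite test for each hyperplane. The next theorem controls all the
hyperplanes of a family at once.

\begin{thm}\label{parity}
For every polyhedral zeta function there is an integer $k_0$ such that, for all
$I$ and all $k\ge k_0$, the hyperplane $H_{I,k}$ is polar if and only if
$H_{I,k+2}$ is polar.

If $A$ and the $b^{(\nu)}$ are rational, the $\xi_i$ are roots of unity and the
$c_\nu$ are algebraic, then such a $k_0$ and the whole polar divisor of $Z$ can
be computed in finitely many steps.
\end{thm}

\begin{rmk}\label{scope}
Any finite linear combination of series \eqref{shintani} in $m$ variables has
the form \eqref{poly}, as one sees by putting the generating functions over a
common denominator. Our theorems therefore apply to
$$
\sum_{n\in P\cap\Z^d}w(n)\,L_1(n)^{-s_1}\cdots L_m(n)^{-s_m}.
$$
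Here $P$ is a rational polyhedron, the $L_j$ are real affine forms which are
positive on $P\cap\Z^d$ and whose sum tends to infinity there, and $w$ is a
finite sum of polynomials times unitary characters of $\Z^d$. Indeed,
$P\cap\Z^d$ is a finite disjoint union of translates of free commutative
monoids \cite{ES}, and a weight $\binom{n_i+e}{e}$ is produced by repeating a
column. In particular, Theorem~\ref{parity} computes the polar divisors of the
multiple Dirichlet $L$-functions of Akiyama and Ishikawa \cite{AI}, in any
depth and for any characters.
\end{rmk}

For a single series \eqref{shintani} we can usually dispense with the
polynomials $F_{I,k}$. Let $|I|\ge2$ and put
$$
\beta:=\pi_I\Big(b-\frac12\sum_{i=1}^ra_i\Big).
$$
We say that $I$ is \emph{linked} if, for every $\emptyset\ne J\subsetneq I$,
the support of some singular column meets both $J$ and $I\setminus J$. For a
flat $W$, let $W^\circ$ be the span of those members of the family
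$(a_i)_{i\in\Sigma(W)}$ whose removal lowers its rank. Thus $W^\circ=W$ if this
family is linearly independent. Finally, $W$ is \emph{of Barnes type} if
$\pi_Ia_i\in W$ for every outer column and $a_i\in W+\R\beta$ for every inner
column.

\begin{thm}\label{explicit}
Let $Z=\zeta(s;A,b,\xi)$ and $|I|\ge2$. If $I$ is not linked, then no $H_{I,k}$
is polar. If $I$ is linked, then $H_{I,0}$ is polar and the following hold.
\begin{enumerate}
\item If some connected flat is not of Barnes type, then $H_{I,k}$ is polar for
every even $k$.
\item The hyperplane $H_{I,k}$ is polar for every $k\ge0$ in each of these
cases:
\begin{enumerate}
\item some connected flat $W$ is not of Barnes type and has
$\beta\notin W^\circ$;
\item for some connected flat $W$ and some $\tau\in W^\perp$, we have
$a_i\cdot\tau\ge0$ for all outer columns, with at least one strict inequality;
\item either $\beta$, or an inner column $a_l$ with $\xi_l\ne\pm1$, is not a
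linear combination of the other members of the list
$\beta,\pi_Ia_1,\ldots,\pi_Ia_r$.
\end{enumerate}
\item Suppose that, for every connected flat $W$, the space $W^\circ$ contains
$\beta$, the projections $\pi_Ia_i$ of the outer columns, and the inner columns
with $\xi_i\ne\pm1$. Then $H_{I,k}$ is not polar for any odd $k$.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem~\ref{explicit} leaves some cases to Theorem~\ref{main}. They arise only
when all connected flats are of Barnes type, or when $k$ is odd and
$\beta\in W^\circ$ for all the other connected flats $W$. In both situations
poles can disappear by arithmetic accident. Corollary~\ref{lerch} shows this
with zeros of Bernoulli polynomials, and Corollary~\ref{prouhet} with equal
sums of like powers. We also stress that our results concern functions of $m$
independent variables. Further cancellation may occur on a subspace such as
$s_1=\cdots=s_m$, and we do not study this.
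\end{rmk}

Let us compare our method with the earlier ones. In \cite{AET,GS,Sa} the
residues are computed by induction on the depth, which relies on the triangular
shape of $A$. We show instead that a residue vanishes exactly when a certain
rational function is killed by a product of Euler operators, and then we find
all such rational functions. Several of our tools are borrowed. Continuation of
Mellin transforms by integration by parts is used by Nilsson and Passare
\cite{NP} and, for Shintani zeta functions, by L\'opez \cite{Lo}. The sectors
of Section~2 are Hepp's \cite{He}. The link between vanishing Mellin transforms
and Euler operators appears for Feynman integrals in \cite{BBKP}. The ideals
$\cJ_W$ come from the theory of box splines \cite{DP}, and we need one theorem
of Brion and Vergne \cite{BV}. Theorem~\ref{moments} extends the known
description of Bernoulli and Euler polynomials as moments \cite{Su}.

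Section~2 contains the meromorphic continuation and the differential criterion.
Theorems~\ref{main} and~\ref{parity} are proved in Section~3. In Section~4 we
write the polynomials $F_{I,k}$ as moments of a random vector. In Section~5 we
deduce Theorem~\ref{explicit} and work out some particular cases.

Throughout, $\iota=\sqrt{-1}$. Membership of $F_{I,k}(\,\cdot\,,u)$ in $\cJ_W$
amounts to the vanishing of finitely many meromorphic functions of $u$. So in
Theorem~\ref{main} one may use any complex $u$ with $\Delta(u)\ne0$.

\section{Intermediate results and a differential criterion}

For $\emptyset\ne J\subset\{1,\ldots,m\}$, let
$\theta_J:=\sum_{j\in J}t_j\,\partial/\partial t_j$. These operators commute
with one another.

\begin{defn}
An \emph{$I$-product} is a finite product of operators $\theta_J-n$ with
$\emptyset\ne J\subsetneq I$ and $n\in\Z$. Repeated factors and the empty
product are allowed.
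\end{defn}

The goal of this section is the following theorem.

\begin{thm}\label{criterion}
The function $\Lambda(s):=\Gamma(s_1)\cdots\Gamma(s_m)Z(s)$ is meromorphic on
$\C^m$, with at most simple poles along the $H_{I,k}$ and no other poles. It
has no pole along $H_{I,k}$ if and only if some $I$-product annihilates
$F_{I,k}(x,u)/Y_I(x)$.
\end{thm}

We write
$$
\cM\phi(s):=\int_{\R_{>0}^m}\phi(t)\,t_1^{s_1}\cdots t_m^{s_m}\,
\frac{dt_1}{t_1}\cdots\frac{dt_m}{t_m}.
$$
Termwise integration gives $\Lambda=\cM G$ when all $\Re(s_j)>r$. We cut
$\R_{>0}^m$ into $m!$ sectors according to the order of the coordinates. By
symmetry it is enough to describe the sector $t_1\ge\cdots\ge t_m$. There we
put
$$
t_j=v_1v_2\cdots v_j,\qquad v\in(0,\infty)\times(0,1]^{m-1},\qquad
I_j:=\{j,\ldots,m\}.
$$
Then $t^s\,dt/t=\prod_jv_j^{s_{I_j}}\,dv_j/v_j$ and
$\theta_{I_j}=v_j\,\partial/\partial v_j$. Every $\theta_J$ is an integral
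linear combination of the $\theta_{I_j}$. Let $\cS$ be the space of smooth
functions on $[0,\infty)\times[0,1]^{m-1}$ all of whose derivatives decay
faster than any power of $v_1$. For $e\in\Z^m$, the space $v^e\cS$ is stable
under every $\theta_J$. The Mellin integral over the sector of an element of
$v^e\cS$ converges absolutely, and is holomorphic, where $\Re(s_{I_j})>-e_j$
for all $j$.

\begin{lem}\label{sector}
On the above sector, $G\in\prod_jv_j^{-\sigma_{I_j}}\,\cS$.
\end{lem}

\begin{proof}
The numerator of $G$ lies in $\cS$, because $b^{(\nu)}\cdot t$ is a polynomial
in $v$ which is at least $b^{(\nu)}_1v_1$. On $y\ge0$, the functions
$y/(1-e^{-y})$ and $1/(1-\xi e^{-y})$ with $|\xi|=1$, $\xi\ne1$, are smooth,
and their derivatives grow at most polynomially. It remains to consider the
factors $1/(a_i\cdot t)$ with $\xi_i=1$. If $l$ is the least element of the
support of $a_i$, then $a_i\cdot t=v_1\cdots v_l\,q(v_{l+1},\ldots,v_m)$, where
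the polynomial $q$ is at least $a_{il}>0$. Hence $v_j$ divides $a_i\cdot t$,
exactly once, if and only if $a_i\in\R^{I_j}$.
\end{proof}

\begin{prop}\label{continuation}
Let $N\ge r$ be an integer. Let $D$ be a product of operators $\theta_J-n$
which contains the factor $\theta_J-n$ for every non-empty
$J\subset\{1,\ldots,m\}$ and every integer $n\in[-\sigma_J,N]$. Then $\cM(DG)$
converges absolutely and is holomorphic on
$$
\Omega_N:=\{s\in\C^m ~|~ \Re(s_J)>-N-1\text{ for all }J\ne\emptyset\}.
$$
Moreover $\cM(DG)=P_D\Lambda$ when all $\Re(s_j)>r$, where the polynomial $P_D$
is obtained from $D$ by replacing each $\theta_J$ with $-s_J$.
\end{prop}

\begin{proof}
For $g\in\cS$ we have
$(\theta_{I_j}-e_j)(v^eg)=v^ev_j\,\partial g/\partial v_j$. Starting from
Lemma~\ref{sector} and applying this repeatedly, we find that
$DG\in(v_1\cdots v_m)^{N+1}\cS$ on every sector. This gives the first
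assertion. If all $\Re(s_j)>r$, then the Mellin integrals of $G$ and of all its
derivatives under the $\theta_J$ converge absolutely. Integration by parts in
the variables $\log t_j$ then gives the second.
\end{proof}

\subsection{Proof of Theorem~\ref{criterion}}
Let $D_N$ be the product of exactly the factors required in
Proposition~\ref{continuation}. The convex open sets $\Omega_N$ exhaust $\C^m$,
and $P_{D_N}$ is a product of distinct linear factors, each defining some
$H_{I,k}$. This proves the first assertion.

Now fix $I$ and $k$, and put $n_0:=k-\sigma_I$ and $G_l:=F_{I,l}/Y_I$. Take
$N\ge\max(r,k)$ and any $I$-product $E$, and write
$$
D:=ED_N=(\theta_I-n_0)D'.
$$
The polynomial $P_D$ has a simple zero along $H_{I,k}$. This hyperplane meets
$\Omega_N$, since $|n_0|\le N$. So $\Lambda$ has no pole along $H_{I,k}$ if and
only if $\cM(DG)$ vanishes on $H_{I,k}\cap\Omega_N$.

For fixed $(x,u)\in\R_{>0}^m$ and small $\lambda>0$, the expansion \eqref{todd}
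gives
$$
(D'G)(\lambda x,u)=\sum_{l\ge0}\lambda^{l-\sigma_I}(D'G_l)(x,u).
$$
The terms with $l<k$ vanish, because $D'$ contains the factor
$\theta_I-(l-\sigma_I)$, which kills $G_l$. Also $(D'G)(\lambda x,u)$ decays
rapidly as $\lambda\to\infty$. Therefore
\begin{align*}
\int_0^\infty\lambda^{-n_0}(DG)(\lambda x,u)\,\frac{d\lambda}{\lambda}
&=\int_0^\infty\frac{d}{d\lambda}
\Big(\lambda^{-n_0}(D'G)(\lambda x,u)\Big)\,d\lambda\\
&=-(D'G_k)(x,u).
\end{align*}
Choose $j_0\in I$. As $s_I=-n_0$ on $H_{I,k}$, Fubini's theorem yields
$$
\cM(DG)(s)=-\int_{t_{j_0}=1}(D'G_k)(t)\prod_{j\ne j_0}t_j^{s_j}\frac{dt_j}{t_j}
\qquad(s\in H_{I,k}\cap\Omega_N),
$$
and the integral converges absolutely. The $s_j$ with $j\ne j_0$ are
coordinates on $H_{I,k}$, and $D'G_k$ is homogeneous in $x$. By the injectivity
of the Fourier transform,
\begin{equation}\label{equiv}
\Lambda\text{ has no pole along }H_{I,k}\iff D'G_k=0 .
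\end{equation}

If $EG_k=0$, then $D'G_k=0$ and there is no pole. Conversely, suppose that
there is no pole, and apply \eqref{equiv} with $E=1$. The factors $\theta_I-n$
of $D'$ act on $G_k$ as non-zero scalars and can be removed. We claim that the
factors $\theta_J-n$ with $J\not\subset I$ can be removed as well. What remains
is then an $I$-product which kills $G_k$.

To prove the claim, let $\phi$ be obtained from $G_k$ by applying a polynomial
in the Euler operators. Then $\phi$ is a finite sum of terms
$$
p(x,u)\,e^{-c\cdot u}\,Y_I(x)^{-e}\Delta(u)^{-e},
$$
with $p$ a polynomial, $c\in\R_{>0}^{I^c}$ and $e\ge0$. Fix $t\in\R_{>0}^m$,
and let $t(\lambda)$ be obtained by multiplying its coordinates in $J$ by
$\lambda\ge1$. Along this path $Y_I$ and $|\Delta|$ stay away from zero. Since
$J$ meets $I^c$, the function $\phi(t(\lambda))$ decays exponentially. If
$(\theta_J-n)\phi=0$, then $\phi(t(\lambda))=\lambda^n\phi(t)$, and so
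$\phi(t)=0$. This proves the claim. \qed

\section{Proofs of Theorem~\ref{main} and Theorem~\ref{parity}}

\subsection{Principal parts along flats}
In this subsection $|I|\ge2$. We identify vectors of $\R^I$ with linear forms
in $x$, and write $y_i:=a_i\cdot x$ and $y_C:=\prod_{i\in C}y_i$. Here we count
$W=0$ among the flats, with $\Sigma(0)=\emptyset$; it is not connected. Put
$$
\cA:=\C[x][y_i^{-1},\,i\in\Sigma_I],\qquad
\cA_W:=\C[x][y_i^{-1},\,i\in\Sigma(W)],
$$
and let $\cA_W'$ be the sum of the $\cA_{W'}$ over the flats $W'\subsetneq W$.
All these spaces are stable under differential operators with polynomial
coefficients.

For each flat $W$ we choose a basis $z=(z_1,\ldots,z_c)$ of $W$ and complete it
by linear forms $w$ to a system of coordinates. If $W$ is not connected, we fix
$\emptyset\ne J\subsetneq I$ with $\pi_JW\subset W$, and we take all these
forms to be eigenvectors of $\pi_J$.

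Let $\mathcal G_W$ be the span of the fractions $\prod_{i\in T}y_i^{-e_i}$,
where $e_i\ge1$ and $T\subset\Sigma(W)$ indexes a spanning family of $W$. Let
$S_W$ be the span of the $1/y_T$, where $T\subset\Sigma(W)$ indexes a basis of
$W$. After tensoring with $\C[w]$, Theorem~1 of \cite{BV} reads as follows.

\begin{thm}[Brion--Vergne]\label{BV}
We have $\cA_W=\cA_W'\oplus(\C[w]\otimes\mathcal G_W)$, and the natural map
$\C[\partial/\partial z_1,\ldots,\partial/\partial z_c]\otimes S_W\to
\mathcal G_W$ is an isomorphism.
\end{thm}

Thus $\cA_W/\cA_W'=\C[w,\eta]\otimes S_W$, where $\partial/\partial z_l$ acts
as multiplication by the indeterminate $\eta_l$. Expressing $z_l$ in the basis
indexed by $T$ shows that $z_l/y_T\in\cA_W'$. Hence $z_l$ acts on the quotient
as $-\partial/\partial\eta_l$. The same rules define an action of the
differential operators with polynomial coefficients on
$$
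Q_W:=\C(w)[\eta]\otimes S_W .
$$
If $i\in\Sigma_I\setminus\Sigma(W)$, then $y_i$ acts on $Q_W$ as a non-zero
linear form in $w$ plus a locally nilpotent operator commuting with it. So it
acts invertibly. The quotient map therefore extends by localisation to a map
$$
\rho_W:\cA\to Q_W ,
$$
which commutes with these differential operators by the Leibniz rule. By
construction,
\begin{equation}\label{rho}
\cA_W\cap\ker\rho_W=\cA_W',\qquad
\rho_W(\cA_{W'})=0\ \text{ if }\ W\not\subset W'.
\end{equation}
For the second statement, note that the singular columns in $W\cap W'$ do not
span $W$.

\begin{lem}\label{ideal}
Let $W\ne0$ be a flat. The ideal $\cJ_W\cap\C[z]$ has finite codimension in
$\C[z]$. For $P\in\C[x]$, we have $\rho_W(P/Y_I)=0$ if and only if $P\in\cJ_W$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the span of the $y_C$, where $C\subset\Sigma(W)$ and the
$a_i$ with $i\in\Sigma(W)\setminus C$ span $W$. For such a $C$, the product
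$z_ly_C$ is a linear combination of the $y_{C\cup\{i\}}$ with
$i\in\Sigma(W)\setminus C$. Each of these lies in $\mathcal P$ or in $\cJ_W$.
Since $1\in\mathcal P$, we get $\C[z]=\mathcal P+(\cJ_W\cap\C[z])$, and the
first assertion follows.

By \eqref{rho}, $\rho_W(P/Y_I)=0$ if and only if $P/y_{\Sigma(W)}\in\cA_W'$.
This clearly holds for $P\in\cJ_W$. Conversely, suppose that it holds, and
write $P=P_1+P_2$ with $P_1\in\cJ_W$ and $P_2\in\C[w]\otimes\mathcal P$. Then
$P_2/y_{\Sigma(W)}$ lies both in $\cA_W'$ and in $\C[w]\otimes\mathcal G_W$.
So $P_2=0$ by Theorem~\ref{BV}.
\end{proof}

\begin{prop}\label{torsion}
An element $\phi\in\cA$ is annihilated by some $I$-product if and only if
$\rho_W(\phi)=0$ for every connected flat $W$.
\end{prop}

\begin{proof}
In the coordinates attached to $W$,
\begin{equation}\label{theta}
\theta_J=\sum_l(\pi_Jz_l)\frac{\partial}{\partial z_l}
+\sum_l(\pi_Jw_l)\frac{\partial}{\partial w_l}.
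\end{equation}
Write $\pi_Jz_l=f_l(w)+g_l(z)$ with linear forms $f_l$ and $g_l$. On $Q_W$, the
operator $\theta_J-n$ is multiplication by $\sum_lf_l(w)\eta_l$, plus terms
which do not raise the degree in $\eta$. If $W$ is connected and
$\emptyset\ne J\subsetneq I$, then some $f_l$ is non-zero. Comparing terms of
highest degree in $\eta$, we see that $\theta_J-n$ is injective on $Q_W$. So
every $I$-product is injective on $Q_W$, and the condition is necessary.

If $W$ is not connected, take the set $J$ fixed above. By \eqref{theta},
$\theta_J$ is a sum of some of the operators $z_l\,\partial/\partial z_l$ and
$w_l\,\partial/\partial w_l$. It acts on each $w^\alpha\eta^\gamma\otimes S_W$
as multiplication by an integer. So every element of $\rho_W(\cA_W)$ is killed
by an $I$-product.

Let $\cA^{(c)}$ be the sum of the $\cA_W$ with $\dim W\le c$. Then
$\cA^{(-1)}=0$ and $\cA^{(|I|)}=\cA$. Suppose that $\phi\in\cA^{(c)}$ and that
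$\rho_W(\phi)=0$ for all connected $W$. Write
$$
\phi\equiv\sum_{\dim W=c}\phi_W\pmod{\cA^{(c-1)}},\qquad\phi_W\in\cA_W.
$$
By \eqref{rho}, we have $\rho_W(\phi_W)=\rho_W(\phi)$ when $\dim W=c$. This
vanishes if $W$ is connected, and is killed by an $I$-product otherwise. Hence
a single $I$-product $E$ satisfies $\rho_W(E\phi_W)=0$ for all $W$ of dimension
$c$. By \eqref{rho} again, $E\phi\in\cA^{(c-1)}$. We still have
$\rho_W(E\phi)=0$ for all connected $W$, so induction on $c$ shows that the
condition is sufficient.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The first assertion follows from Theorem~\ref{criterion}, since $1/\Gamma$ is
entire.

Let $I=\{j\}$. The only $I$-product is the identity, so $\Lambda$ has a pole
along $H_{I,k}$ exactly when $F_{I,k}\ne0$. Division by $\Gamma(s_j)$ removes
this pole exactly when $k\ge\sigma_I$. This agrees with the theorem: if
$\sigma_I=0$ there is no flat, and otherwise the only flat is $W=\R^I$, which
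is connected and has $\cJ_W=(x_j^{\sigma_I})$.

Let $|I|\ge2$. The gamma factors have neither a zero nor a pole along
$H_{I,k}$, so we may replace $Z$ by $\Lambda$. If there is no pole, then
Theorem~\ref{criterion}, Proposition~\ref{torsion} and Lemma~\ref{ideal} show
that $F_{I,k}(\,\cdot\,,u)\in\cJ_W$ for all $u$ and all connected $W$.
Conversely, assume these inclusions. The functions $F_{I,k}(\,\cdot\,,u)/Y_I$
span a finite dimensional subspace of $\cA$. By Lemma~\ref{ideal} and
Proposition~\ref{torsion}, each element of a basis of this subspace is killed
by an $I$-product. The product of these operators kills $F_{I,k}/Y_I$ for all
$u$, and there is no pole by Theorem~\ref{criterion}. \qed

\subsection{Proof of Theorem~\ref{parity}}
By an exponential polynomial we mean a finite sum
$\sum_\lambda q_\lambda(y)e^{\lambda y}$, with polynomials $q_\lambda\in\C[y]$
and \emph{real} frequencies $\lambda$. The division step in the next lemma is
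a simple variant of a theorem of Ritt \cite{Ri}.

\begin{lem}\label{coeff}
Let $f(y)=E(y)/\prod_i(1-\omega_ie^{-d_iy})$, where $E$ is an exponential
polynomial, the product is finite, $|\omega_i|=1$ and $d_i\in\R\setminus\{0\}$.
Suppose that $f$ is holomorphic at $0$ and is not a polynomial. If $f$ is even
(respectively odd), then the coefficient of $y^l$ in $f$ is non-zero for all
large even (respectively odd) $l$.
\end{lem}

\begin{proof}
We only consider $l$ of the relevant parity. All poles of $f$ are purely
imaginary. If there are any, let $\pm\iota R$ be the nearest to $0$. By the
symmetry of $f$, their principal parts contribute equally to the coefficient of
$y^l$. This coefficient is thus
\begin{equation}\label{darboux}
2q(l)(\iota R)^{-l}+O(R_1^{-l}),
\end{equation}
with a non-zero polynomial $q$ and some $R_1>R$. It is non-zero for large $l$.

Suppose now that $f$ is entire, and let $1-\omega e^{-dy}$ be a factor of the
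denominator. In the ring of exponential polynomials, $E$ is congruent modulo
this factor to some $E_0$ with frequencies in $[0,|d|)$. Then $E_0$ vanishes on
a progression $y_0+2\pi\iota\Z/d$. The numbers $e^{2\pi\iota\lambda/d}$
attached to its frequencies are distinct, so $E_0=0$. Cancelling the factors
one at a time, we find that $f$ is an exponential polynomial. For large $l$,
its coefficient of $y^l$ is
$$
\frac{2}{l!}\sum_{\lambda>0}\widetilde q_\lambda(l)\lambda^l,
$$
where the polynomials $\widetilde q_\lambda$ are not all zero. The largest
frequency present dominates the sum.
\end{proof}

If $|I|=1$, only finitely many $H_{I,k}$ are polar. Let $|I|\ge2$ and let $W$
be a connected flat. The ideal $\cJ_W$ is generated by homogeneous elements of
$\C[z]$. By Lemma~\ref{ideal}, there are therefore finitely many homogeneous
polynomials $p$ such that $P\in\cJ_W$ if and only if all the
$p(\partial/\partial z)P$ vanish on $W^\perp$. Let $\Phi(x,u)$ be the
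restriction of $p(\partial/\partial z)F_I$ to $x\in W^\perp\otimes\C$, and let
$\Phi_l$ be its component of degree $l$ in $x$. By Theorem~\ref{main}, the set
of $k$ for which $H_{I,k}$ is polar is the union, over the finitely many pairs
$(W,p)$, of the sets
$$
\{l+\deg p ~|~ \Phi_l\ne0\}.
$$
So it suffices to show that if $\Phi_l\ne0$ for infinitely many $l$ of a given
parity, then $\Phi_l\ne0$ for all large $l$ of that parity.

A countable union of null sets is null. Hence there are $\tau\in W^\perp$ and
$v\in\R^{I^c}$ such that $\Delta(\iota v)\ne0$, and
$\Phi_l(\tau,\iota v)\ne0$ whenever $\Phi_l\ne0$. With the sign corresponding
to the given parity, put
$$
\Phi^\pm(x,u):=\Phi(x,u)\pm\Phi(-x,u),\qquad f(y):=\Phi^\pm(y\tau,\iota v).
$$
Then $f$ satisfies the hypotheses of Lemma~\ref{coeff}. The first part of the
theorem follows.

Suppose now that the data are as in the second part. The flats, the coordinates
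$z,w$ and the polynomials $p$ can be computed over $\Q$. For a suitable integer
$h\ge1$ we have a finite sum $\Phi^\pm=\sum_\alpha w^\alpha R_\alpha$, where
the $R_\alpha$ are computable rational functions over $\overline\Q$ of the
$e^{w_j/h}$ and $e^{u_j/h}$. Let $d$ be the largest $|\alpha|$ that occurs. If
no $R_\alpha$ depends on $w$, then $\Phi^\pm$ has no component of degree
greater than $d$.

Otherwise $\Phi^\pm$ is not a polynomial in $w$, because the coordinates and
their exponentials are algebraically independent. By enumeration we then find
$l>d$, a rational $\tau$ and $v\in\pi\Q^{I^c}$ with the following properties:
$\Delta(\iota v)\ne0$, no denominator of an $R_\alpha$ vanishes identically on
the line $(y\tau,\iota v)$, and $\Phi^\pm_l(\tau,\iota v)\ne0$. Thus
$$
f(y)=\sum_{j\le d}y^jR_j(e^{y/h'})
$$
with an integer $h'\ge1$ and $R_j\in\overline\Q(X)$, and $f$ is not a
polynomial.

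If all $R_j$ are Laurent polynomials, the last step in the proof of
Lemma~\ref{coeff} gives an explicit threshold for $l$. If some $R_j$ has a pole
at $X_0\ne0$, then $f$ has a pole at all but finitely many solutions of
$e^{y/h'}=X_0$. The possible poles of $f$ lie in an explicit discrete subset of
$\iota\pi\Q$, and the principal parts there have coefficients in
$\overline\Q[\pi]$. Since $\pi$ is transcendental, we can decide whether they
vanish. So we can find $R$ and $q$ in \eqref{darboux}, and Cauchy's estimate
makes the error term explicit. This yields $k_0$. Finally, for each
$k\le k_0+1$, the test of Theorem~\ref{main} is a question of linear algebra
over a field of rational functions with algebraic coefficients. \qed

\section{Explicit computation of $F_{I,k}$ for Shintani--Lerch zeta functions}

From now on $Z=\zeta(s;A,b,\xi)$ and $|I|\ge2$. To prove that $F_{I,k}$ does
not vanish on a subspace, we pass to imaginary arguments, where $F_I$ becomes a
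moment generating function.

Call $v\in\R^{I^c}$ \emph{admissible} if $\Delta(\iota v)\ne0$. The admissible
$v$ are dense, and $F_I(0,\iota v)\ne0$ for each of them. Given such a $v$, we
define $\varphi_i\in(0,2\pi)$ for every non-singular column by
$$
e^{\iota\varphi_i}=\xi_ie^{-\iota a_i\cdot v}.
$$
Let $X_1,\ldots,X_r$ be independent real random variables. We take the density
of $X_i$ proportional to $\cosh^{-2}(\pi y)$ if $a_i$ is singular, and to
$e^{-\varphi_iy}/(1+e^{-2\pi y})$ otherwise. These densities decay
exponentially. The beta integrals
$$
\int_\R\frac{e^{(c+1)y}\,dy}{(1+e^y)^2}=\frac{\pi c}{\sin\pi c}\quad(|c|<1),
\qquad
\int_\R\frac{e^{cy}\,dy}{1+e^y}=\frac{\pi}{\sin\pi c}\quad(0<c<1)
$$
show that, for small real $h$,
\begin{equation}\label{mgf}
\E\,e^{hX_i}=
\begin{cases}
\dfrac{h/2}{\sin(h/2)}&\text{if $a_i$ is singular},\\[3mm]
\dfrac{\sin(\varphi_i/2)}{\sin((\varphi_i-h)/2)}&\text{otherwise}.
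\end{cases}
\end{equation}
In the second case, two logarithmic derivatives give
\begin{equation}\label{var}
\operatorname{Var}(X_i)=\frac{1}{4\sin^2(\varphi_i/2)}.
\end{equation}

\begin{thm}\label{moments}
Let $v$ be admissible and put $X:=\sum_iX_i\,\pi_Ia_i$. For all $k\ge0$ and
$\tau\in\R^I$,
$$
k!\,\iota^k\,\frac{F_{I,k}(\tau,\iota v)}{F_I(0,\iota v)}
=\E\big[(\tau\cdot X-\iota\,\tau\cdot\beta)^k\big].
$$
\end{thm}

\begin{proof}
Take $\tau$ small and put $h_i:=a_i\cdot\tau$. The quotient
$F_I(\iota\tau,\iota v)/F_I(0,\iota v)$ is the product of
$e^{-\iota b\cdot\tau}$ and one factor for each column. This factor is
$$
\frac{\iota h_i}{1-e^{-\iota h_i}}\qquad\text{or}\qquad
\frac{1-e^{\iota\varphi_i}}{1-e^{\iota(\varphi_i-h_i)}},
$$
according as $a_i$ is singular or not. By \eqref{mgf}, it equals
$e^{\iota h_i/2}\,\E\,e^{h_iX_i}$ in both cases. So the quotient is
$\E\exp(\tau\cdot X-\iota\,\tau\cdot\beta)$. Now compare the terms of degree
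$k$.
\end{proof}

We write $M_k(\tau)$ for the polynomial on the right hand side of
Theorem~\ref{moments}. By Theorem~\ref{main}, the hyperplane $H_{I,k}$ is polar
if and only if $M_k\notin\cJ_W$ for some connected flat $W$ and some admissible
$v$.

\section{Proof of Theorem~\ref{explicit}}

\subsection{Two lemmas on flats}

\begin{lem}\label{linked}
The set $I$ has a connected flat if and only if it is linked.
\end{lem}

\begin{proof}
Say that a column crosses $J$ if its support meets both $J$ and
$I\setminus J$. If no singular column crosses $J$, then $\pi_J$ preserves every
flat. So the condition is necessary.

Let $I$ be linked. Choose a minimal set $T$ of singular columns such that every
$\emptyset\ne J\subsetneq I$ is crossed by a member of $T$, and let $W$ be its
span. Given $J$, pick $g_1\in T$ crossing it. Then pick $g_2,g_3,\ldots\in T$,
each crossing the union of the supports of its predecessors, until the supports
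cover $I$. Every non-empty proper subset of $I$ is crossed by some $g_n$, so
the $g_n$ exhaust $T$ by minimality.

Suppose that $\pi_Jg_1=\sum_nc_ng_n$. Each $g_n$ with $n>1$ has a non-zero
coordinate at which all its predecessors vanish. Looking at the last non-zero
coefficient, we get $c_n=0$ for all $n>1$. But $\pi_Jg_1$ is not a multiple of
$g_1$, since $g_1$ crosses $J$. Hence $W$ is connected.
\end{proof}

\begin{lem}\label{jet}
The ideal $\cJ_W$ contains every polynomial which vanishes on
$(W^\circ)^\perp$. If $P\in\cJ_W$ and $\kappa\in(W^\circ)^\perp$, then $P$ and
its derivative $\partial_\kappa P$ vanish on $W^\perp$.
\end{lem}

\begin{proof}
The generators $y_C$ of $\cJ_W$ have $C\ne\emptyset$. Those with $|C|=1$ span
$W^\circ$. They vanish on $W^\perp$ and are killed by $\partial_\kappa$. The
others vanish to order at least two on $W^\perp$.
\end{proof}

\subsection{Completion of the proof}
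If $I$ is not linked, Lemma~\ref{linked} and Theorem~\ref{main} show that no
$H_{I,k}$ is polar. Let $I$ be linked. Then there is a connected flat, and
$H_{I,0}$ is polar because $M_0=1$.

\smallskip
\emph{Parts} (1) \emph{and} (2)(a). Let $W$ be a connected flat which is not of
Barnes type. There are two cases.

Suppose first that $\pi_Ia_l\notin W+\R\beta$ for some $l$. Choose
$\tau\in W^\perp$ with $\tau\cdot\beta=0$ and $\tau\cdot a_l\ne0$, and any
admissible $v$. The real random variable $\tau\cdot X$ has a density, so for
even $k$
$$
M_k(\tau)=\E\big[(\tau\cdot X)^k\big]>0 .
$$
If $\beta\notin W^\circ$, choose $\kappa\in(W^\circ)^\perp$ with
$\kappa\cdot\beta\ne0$. For odd $k$,
$$
\Im\big(\partial_\kappa M_k(\tau)\big)
=-k\,(\kappa\cdot\beta)\,\E\big[(\tau\cdot X)^{k-1}\big]\ne0 .
$$
In both situations $M_k\notin\cJ_W$ by Lemma~\ref{jet}.

In the remaining case all $\pi_Ia_i$ lie in $W+\R\beta$, and
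$\pi_Ia_l\notin W$ for some outer column $a_l$. Then $\beta\notin W$. Choose
$\tau\in W^\perp$ with $\tau\cdot\beta=1$, so that $\tau\cdot a_l\ne0$, and put
$U:=\tau\cdot X$. Let $n$ be the largest even integer not exceeding $k$. The
real part (for even $k$) or the imaginary part (for odd $k$) of
$M_k(\tau)=\E[(U-\iota)^k]$ is a linear combination of
$\E[U^n],\E[U^{n-2}],\ldots,1$. Its coefficients depend only on $k$, and the
first of them is non-zero. This settles $n=0$.

Let $n\ge2$. Since $a_l$ is outer, we can let $\varphi_l$ tend to $0$ along
admissible $v$. By \eqref{var} and independence, $\operatorname{Var}(U)$ tends
to infinity, and so does $\E[U^n]$. H\"older's inequality gives
$\E[U^j]\le\E[U^n]^{j/n}$ for even $j<n$, so the first term dominates. Thus
$M_k(\tau)\ne0$ for a suitable $v$, and every $H_{I,k}$ is polar in this case.

\smallskip
\emph{Part} (2)(b). Let $a_l$ be an outer column with $a_l\cdot\tau>0$. Choose
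a purely imaginary $u_0$ with $\xi_le^{-a_l\cdot u_0}=1$, and let $C\ni l$
index the outer columns with $\xi_ie^{-a_i\cdot u_0}=1$. Put
$u_1:=(1,\ldots,1)\in\R^{I^c}$. As $\varepsilon\to0^+$,
$$
\varepsilon^{|C|}F_I(\varepsilon y\tau,u_0+\varepsilon u_1)\longrightarrow
c\prod_{i\in C}\frac{1}{a_i\cdot u_1+y\,a_i\cdot\tau}
$$
uniformly for small $y\in\C$, with a constant $c\ne0$. Here $a_i\cdot u_1>0$
and $a_i\cdot\tau\ge0$, with strict inequality for $i=l$. So every Taylor
coefficient of the limit is non-zero. Hence, for each $k$, we have
$F_{I,k}(\tau,u_0+\varepsilon u_1)\ne0$ for small $\varepsilon$, and
Lemma~\ref{jet} applies.

\smallskip
\emph{Part} (2)(c). Choose $\tau$ which has scalar product $1$ with the
distinguished member of the list and is orthogonal to all the others. Then
$\tau$ is orthogonal to every flat. If the distinguished member is $\beta$,
then $M_k(\tau)=(-\iota)^k\ne0$. If it is $a_l$, then \eqref{mgf} gives
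$$
M_k(\tau)=\E[X_l^k]
=2^{-k}\sin(\varphi_l/2)\,\sec^{(k)}\Big(\frac{\pi-\varphi_l}{2}\Big).
$$
The secant is even and its even Taylor coefficients are positive. So none of
its derivatives vanishes at a non-zero point of $(-\pi/2,\pi/2)$. Since
$\varphi_l\ne\pi$, we get $M_k(\tau)\ne0$.

\smallskip
\emph{Part} (3). Let $W$ be connected and $\tau\in(W^\circ)^\perp$. Then
$\tau\cdot\beta=0$, and $\tau\cdot X$ involves only inner columns with
$\xi_i=\pm1$. The corresponding $X_i$ have even densities. So $M_k(\tau)=0$ for
all odd $k$ and all admissible $v$, and $M_k\in\cJ_W$ by Lemma~\ref{jet}. \qed

\subsection{Some particular cases}
We begin with simplicial cones inside the open orthant. These are the cones
which Shintani attached to totally real fields.

\begin{cor}\label{cones}
Let $r\ge3$, and let $a_1,\ldots,a_r$ be linearly independent with all entries
positive. Let $\sigma$ be the number of $i$ with $\xi_i=1$. If $\sigma=0$, then
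$\zeta(s;A,b,\xi)$ is entire. Otherwise its poles are exactly the hyperplanes
$$
s_1+\cdots+s_m=\sigma-k,\qquad k\ge0,
$$
with one exception. If all $\xi_i=\pm1$, and $b-\frac12\sum_la_l\in\R a_i$ for
every $i$ with $\xi_i=1$, then precisely the odd $k$ are to be omitted.
\end{cor}

\begin{proof}
Only $I=\{1,\ldots,m\}$ can have singular columns. For a singular $a_i$, the
flat $\R a_i$ is connected, and it is not of Barnes type because $r\ge3$. Also
$W^\circ=W$ for every flat. If $\beta\notin\R a_i$ for some singular $a_i$,
apply part (2)(a) of Theorem~\ref{explicit}. If there is no such $a_i$ but some
$\xi_l\ne\pm1$, apply (2)(c). In the remaining case apply (1) and (3).
\end{proof}

\begin{cor}\label{MT}
Let $r\ge1$, $b_0,\ldots,b_r>0$ and $|\xi_i|=1$. The poles of
$$
\sum_{n_1,\ldots,n_r\ge0}\frac{\xi_1^{n_1}\cdots\xi_r^{n_r}}
{(n_1+\cdots+n_r+b_0)^{s_0}\prod_{i=1}^r(n_i+b_i)^{s_i}}
$$
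are exactly the hyperplanes $s_0+s_J=|J|-k$, where $k\ge0$ and $J$ is a
non-empty subset of $\{i ~|~ \xi_i=1\}$, with one exception. If
$b_0=b_1+\cdots+b_r$, then only $k=0$ occurs for $J=\{1,\ldots,r\}$.
\end{cor}

\begin{proof}
In the standard basis the columns are $e_0+e_i$. No singleton has a singular
column, and the linked sets are the $I=\{0\}\cup J$. The only connected flat
$W$ of such a set is spanned by all its inner columns, and $W^\perp$ is spanned
by $\tau=e_0-\sum_{i\in J}e_i$. Every outer column has $a_i\cdot\tau=1$, so
(2)(b) applies unless $J=\{1,\ldots,r\}$. For this last set,
Theorem~\ref{moments} gives $M_k(\tau)=(-\iota)^k(b_0-b_1-\cdots-b_r)^k$.
\end{proof}

Next we return to the functions of Gun and Saha. Write
$e(y):=e^{2\pi\iota y}$.

\begin{cor}\label{lerch}
Let $\lambda_i,\alpha_i\in[0,1)$ and $\mu_i:=\lambda_1+\cdots+\lambda_i$. Let
$\sigma_i$ be the number of $l\le i$ with $\mu_l\in\Z$. The poles of
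$$
\sum_{n_1>\cdots>n_r>0}\ \prod_{i=1}^r
\frac{e(\lambda_in_i)}{(n_i+\alpha_i)^{s_i}}
$$
are exactly the hyperplanes $s_1+\cdots+s_i=\sigma_i-k$, with $k\ge0$ and
$\mu_i\in\Z$, for which one of the following holds:
\begin{itemize}
\item $i=1$ and $k=0$;
\item $i=2$ and the coefficient of $y^k$ in
$y^{\sigma_1}e^{(\alpha_2-\alpha_1)y}/(e^y-e(\lambda_1))$ is non-zero;
\item $i\ge3$.
\end{itemize}
\end{cor}

\begin{proof}
Up to a non-zero constant, the series is \eqref{shintani} with
$a_i=e_1+\cdots+e_i$, $\xi_i=e(\mu_i)$ and
$b=(\alpha_1,\ldots,\alpha_r)+\sum_ia_i$. The sets which have a connected flat
are the $I=\{1,\ldots,i\}$ with $\mu_i\in\Z$, and $W=\R a_i$ is such a flat.
The case $i=1$ follows from Theorem~\ref{main}.

For $i\ge2$, the forms $y_l=a_l\cdot x$ with $l<i$ are coordinates on
$W^\perp$, and there
$$
\beta\cdot x=\sum_{l<i}\Big(\frac12-(\alpha_{l+1}-\alpha_l)\Big)y_l .
$$
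If $i\ge3$, then $W$ is not of Barnes type. Moreover $\beta\notin W$, because
$\alpha_3-\alpha_1\ne1$. So (2)(a) applies. If $i=2$, then $W$ is the only
connected flat. On $W^\perp$, the function $F_I$ is a non-zero function of $u$
times the stated function of $y=y_1$, and Theorem~\ref{main} concludes the
proof.
\end{proof}

When all $\lambda_i$ vanish, the condition for $i=2$ says that the Bernoulli
polynomial $B_k$ does not vanish at $\alpha_2-\alpha_1$. We thus recover the
theorem of \cite{GS} on multiple Hurwitz zeta functions, without using the
simplicity of the roots of the $B_k$.

Our last example shows that the threshold in Theorem~\ref{parity} cannot be
taken uniform, even for a single untwisted series with integral data.

\begin{cor}\label{prouhet}
For every $g\ge1$ there is a series \eqref{shintani} with $m=3$, integral $A$
and $b$, and all $\xi_i=1$, for which the hyperplane $s_1+s_2=1-k$ is polar for
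all even $k\ge0$ and for all large $k$, but for no odd $k\le g$.
\end{cor}

\begin{proof}
Following Prouhet, write
$$
y\prod_{j=0}^{g}(1-y^{2^j})=\sum_{p\in P}y^p-\sum_{q\in Q}y^q ,
$$
where $P$ and $Q$ are disjoint sets of positive integers. The left hand side
vanishes to order $g+1$ at $y=1$, so $\sum_Pp^j=\sum_Qq^j$ for $j\le g$. Take
$b=(1,1,1)$ and the columns $(1,1,0)$, $(p,0,1)$ for $p\in P$, and $(0,q,1)$
for $q\in Q$. For $I=\{1,2\}$ the only flat is $W=\R(1,1)$. It is connected and
not of Barnes type, so all even $k$ occur. On $W^\perp$, for $u>0$,
$$
f(y):=F_I((y,-y),u)=e^{-u}\prod_{p\in P}\frac1{1-e^{-u-py}}
\prod_{q\in Q}\frac1{1-e^{-u+qy}} .
$$
For odd $j$, the coefficient of $y^j$ in $\log f$ is a multiple of
$\sum_Pp^j-\sum_Qq^j$. So $f$ is even modulo $y^{g+1}$, and no odd $k\le g$
occurs. On the other hand, $f(y)-f(-y)$ has a pole at $y=-u/p$ for each
$p\in P$. Hence infinitely many odd $k$ occur, and by Theorem~\ref{parity} all
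large odd $k$ do.
\end{proof}

\end{document}
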